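\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Quantitative asymptotic stability of multisolitons]{Sharp quantitative asymptotic stability of Benjamin--Ono multisolitons in $H^s(\R)$}
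\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of the asymptotic stability of Benjamin--Ono multisolitons in $H^s(\R)$, $-\frac12<s\le0$, with no spatial decay hypothesis. On windows moving to the right, the difference between the solution and an exact multisoliton is square integrable in time and gains half a derivative. On long windows, its spacetime $L^2$ norm is bounded both above and below by its initial $H^{-1/2}$ norm. The result fails at $s=-\frac12$. The proof rests on two facts valid for large data: an exact formula for the $L^2_t$ norm of a solution along a ray, and a transformation that removes solitons up to an error in $L^2(\R^2)$. For localized data we also find the leading correction to each soliton, which is of order $1/t$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:1}

We study the long-time behavior of real-valued solutions to the Benjamin--Ono equation
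\begin{equation}\label{BO}\tag{BO}
\partial_t u = H\partial_x^2 u - 2u\partial_x u,
\end{equation}
where $H$ is the Hilbert transform. This is a model for long internal waves in deep fluids \cite{Benjamin,DA,Ono}. It is globally well-posed in $H^s(\R)$ for every $s>-\frac12$, by \cite{KLV}. Its solitons are the traveling waves $Q_{\la,c}(x+2\la t)$, where
\[
Q_{\la,c}(x)=\frac{4|\la|}{1+4\la^2(x-c)^2},\qquad \la<0,\quad c\in\R.
\]
Their nonlinear superpositions are explicit \cite{Matsuno}.

\begin{defi}[Multisolitons]\label{D:multi}
Given $\Lambda=\{\la_1<\dots<\la_N<0\}$ and $\vec c\in\R^N$, let $K=\diag(|\la_j|)$, and let $Y$ be the Hermitian matrix with $Y_{jj}=c_j$ and $Y_{jk}=i/(\la_j-\la_k)$ for $j\ne k$. The associated $N$-soliton profile is
\[
Q_{\Lambda,\vec c}\,(x)=-2\Im\tfrac{d}{dx}\log\det\bigl(Y-\tfrac i2K^{-1}-x\bigr).
\]
The $N$-soliton solution is obtained by replacing $c_j$ with $c_j(t)=c_j-2\la_jt$.
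\end{defi}

Asymptotic stability was first proved by Kenig and Martel \cite{KM}, for $H^{1/2}$ perturbations, by means of a Liouville theorem. Orbital stability holds down to $s>-\frac12$ by \cite{BKV25}. Our starting point is the following result of Badreddine, Killip, and Vi\c{s}an.

\begin{theorem}[Asymptotic stability in $L^2$, \cite{BKV26}]\label{T:BKV}
Given $\Lambda$, there is $\delta>0$ with the following property. If $\|u_0-Q_{\Lambda,\vec c}\|_{L^2}<\delta$ for some $\vec c$, then there is an $N$-soliton solution $Q$, with spectral parameters $\tilde\la_j$, such that $(u-Q)(t,\cdot-2\tilde\la_jt)\to0$ in $L^2_{\rm loc}(\R)$ as $|t|\to\infty$, for each $j$.
\end{theorem}

The proof uses G\'erard's explicit formula \cite{Gerard,Chen}, following the proof of soliton resolution for localized data by Gassot, G\'erard, and Miller \cite{GGM}; see also \cite{GG}. Pan and Tian \cite{PT} have since extended convergence on windows to $H^s$ with $s>-\frac12$, and proved soliton resolution in these spaces under a decay hypothesis. Frank and Read \cite{FR} proved a modified soliton resolution for all data in $H^s$, $s\ge0$.

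These results identify limits. They do not say how quickly the solution settles down, nor how the size of the transient depends on the perturbation. For KdV-type equations, such information is classical under weighted hypotheses \cite{Mizumachi,PW}. Our main result provides it for \eqref{BO} without weights, down to the well-posedness threshold.

\begin{theorem}[Quantitative asymptotic stability]\label{T:main}
Fix $-\frac12<s\le0$, a set $\Lambda=\{\la_1<\dots<\la_N<0\}$, and $0<\ka_-<\ka_+$. There are $\delta,\ell_0,C>0$ so that the following holds. Suppose that
\[
\|u_0-Q_{\Lambda,\vec c}\|_{H^s}<\delta\qtq{for some}\vec c\in\R^N.
\]
Then there is an $N$-soliton solution $Q$, whose spectral parameters obey $|\tilde\la_j-\la_j|\le C\|u_0-Q_{\Lambda,\vec c}\|_{H^s}$, such that $r=u-Q$ satisfies
\begin{equation}\label{main1}
\sup_{y\in\R}\int_\R\|r(t,\cdot+2\ka t)\|^2_{H^{s+1/2}([y-1,y+1])}\,dt\le C\|u_0-Q_{\Lambda,\vec c}\|_{H^s}^2
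\end{equation}
for all $\ka\in[\ka_-,\ka_+]$. Moreover, $\|r(0)\|_{H^{-1/2}}\le C\|u_0-Q_{\Lambda,\vec c}\|_{H^{-1/2}}$, and
\begin{equation}\label{main2}
C^{-1}\|r(0)\|_{H^{-1/2}}^2\le\frac1{|I|}\int_\R\int_I r(t,x+2\ka t)^2\,dx\,dt\le C\|r(0)\|_{H^{-1/2}}^2
\end{equation}
for the same $\ka$ and every interval $I$ of length $|I|\ge\ell_0$.
\end{theorem}

The constants do not depend on $\vec c$, so collisions may occur at arbitrary times, and no modulation of the parameters is needed. For $s=0$, the bound \eqref{main1} controls the local energy norm of an $L^2$ perturbation. It also implies Theorem~\ref{T:BKV}. Indeed, the local $H^{-2}$ norm of $r(t,\cdot+2\ka t)$ is Lipschitz and square integrable in $t$, so it tends to zero, and orbits are $L^2$-equicontinuous \cite{KLV}. The lower bound in \eqref{main2} shows that $H^{-1/2}$ is exactly the norm that measures the transient. Smallness in $H^{-1/2}$ is nevertheless not sufficient; see Proposition~\ref{P:endpoint}.

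Theorem~\ref{T:main} follows from two results for data of any size. Let $L_u=-i\partial_x-\Pi u$ be the Lax operator on the Hardy space. Let $\la_1<\la_2<\cdots$ be its eigenvalues, with normalized eigenfunctions $f_j$. If there are only $N\geq 0$ eigenvalues, we set $\la_{N+1}=0$. We write $u_+=\Pi u$ and
\[
\beta(\ka;u)=\langle u_+,(L_u+\ka)^{-1}u_+\rangle,\qquad\ka>|\la_1|.
\]
This is the generating function for the conservation laws of \eqref{BO}. It can be read off from the solution on a single ray.

\begin{theorem}[The ray identity]\label{T:ray}
Let $u_0\in H^s(\R)$ with $s>-\frac12$, and let $\ka>|\la_1|$. Then $u\in L^2_{\rm loc}(\R^2)$ and
\[
\int_\R u(t,x+2\ka t)^2\,dt=\beta(\ka;u_0)\qtq{for almost every}x\in\R.
\]
\end{theorem}

This is a nonlinear version of the sharp local smoothing identity for the linear flow \cite{KPV}. To reach slower rays, we must first remove the faster solitons. The operator $X$ in the next statement is defined in Section~\ref{S:2}.

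\begin{theorem}[Decoupling]\label{T:dec}
Fix $-\frac12<s\le0$ and $A,\gamma>0$. Suppose that $\|u_0\|_{H^s}\le A$ and that $\la_{N+1}-\la_N\ge\gamma$ for some $N\ge1$. Let $Q$ be the $N$-soliton solution with parameters $\la_j$ and $c_j=\Re\langle f_j,Xf_j\rangle$, $1\le j\le N$. Then there is a solution $v$ of \eqref{BO} in $H^s(\R)$ with $\inf\sigma(L_v)=\la_{N+1}$ and
\begin{equation}\label{deficit}
\beta(\ka;v)=\beta(\ka;u_0)-\sum_{j=1}^N\frac{2\pi|\la_j|}{\la_j+\ka}\qquad(\ka>|\la_1|),
\end{equation}
for which
\begin{gather}
\|u-Q-v\|_{L^2(\R^2)}\lesssim\|v(0)\|_{H^{-1/2}},\label{dec1}\\
\sup_{y\in\R}\int_\R\|(u-Q)(t,\cdot+2\ka t)\|^2_{H^{\sigma+1/2}([y-1,y+1])}\,dt\lesssim\|v(0)\|^2_{H^\sigma},\label{dec2}\\
\|v(0)\|_{H^\sigma}\approx\|u_0-Q(0)\|_{H^\sigma}\label{dec3}
\end{gather}
whenever $-\frac12\le\sigma\le s$ and $\ka\ge|\la_{N+1}|+\gamma$. The implicit constants depend only on $s$, $A$, and $\gamma$.
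\end{theorem}

The quantity \eqref{deficit} is the deficit in the variational characterization of multisolitons from \cite{BKV25}. As $\la_j\to0$, every positive speed is covered by Theorem~\ref{T:ray} or by Theorem~\ref{T:dec} with some $N$. Together they give the transient with its exact leading constant:
\begin{equation}\label{exact}
\Bigl(\int_\R\int_I(u-Q)(t,x+2\ka t)^2\,dx\,dt\Bigr)^{1/2}=\sqrt{|I|\,\beta(\ka;v)}+O\bigl(\|v(0)\|_{H^{-1/2}}\bigr)
\end{equation}
for every interval $I$ and every $\ka>|\la_{N+1}|$.

For localized data there are also pointwise rates, but these stop improving at $1/t$.

\begin{theorem}[Rates for localized data]\label{T:rates}
Suppose that $\langle x\rangle^\alpha u_0\in L^2(\R)$. Let $\la=-\ka$ be an eigenvalue of $L_{u_0}$ with normalized eigenfunction $f$, and let $c=\Re\langle f,Xf\rangle$. Then, as $|t|\to\infty$:\\
{\upshape(i)} If $0\le\alpha<1$, then $\|u(t,\cdot+2\ka t)-Q_{\la,c}\|_{L^2(I)}=o(|t|^{-\alpha})$ on bounded intervals $I$.\\
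{\upshape(ii)} If $\alpha\geq1$, then $t\,[u(t,x+2\ka t)-Q_{\la,c}(x)]\to-aQ_{\la,c}'(x)$ locally uniformly. Here
\[
4\pi\ka^3a=\int_\R u_0\,dx-2\pi+\theta_1+\ka\theta_2+\ka^2\theta_3,\qquad\theta_k=\langle\Pi u_0,G^k\Pi u_0\rangle,
\]
and $G$ equals $(L_{u_0}-\la)^{-1}$ on $f^\perp$ and zero on $f$.
\end{theorem}

We do not prove the lower bound in \eqref{main2} on short windows, and we do not track the dependence of the constants on $\gamma$. Windows moving to the left are not considered; there, even linear waves decay only like $|t|^{-1/2}$.

The paper is arranged as follows. Sections~\ref{S:2} and~\ref{S:3} fix notation and collect known facts about the Lax operator and the associated unitary flow.

Section~\ref{S:4} proves Theorem~\ref{T:ray}. Along a fast ray, the explicit formula is the resolvent of a dissipative operator in which \emph{time} plays the role of the spectral parameter. The identity then comes from a contour integral, in the spirit of Kato's theory of smooth operators \cite{Kato}. A matrix version lets us follow the curved trajectories of interacting solitons.

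Section~\ref{S:5} removes solitons by compressing $X$ and $L_u$ to the orthogonal complement of their eigenfunctions. This is an analogue of double commutation \cite{GT}, implemented through a translation representation as in \cite{LP}. For $L^2$ data, the existence of a potential with these eigenvalues deleted also follows from \cite{FR}; what we need is a formula that can be estimated. Transformations of this kind have been used to prove stability for other integrable equations, for example in \cite{MV,MP}.

Section~\ref{S:6} proves Theorem~\ref{T:rates} by carrying the arguments of \cite[\S4]{GGM} and \cite[\S5]{BKV26} one order further. Section~\ref{S:7} completes the proofs of Theorems~\ref{T:dec} and~\ref{T:main}.

\section{Notation and preliminaries}\label{S:2}

We use the unitary Fourier transform, the pairing $\langle f,g\rangle=\int\bar fg$, and write $\|\cdot\|$ for the $L^2$ norm. The Hardy space $L^2_+$ consists of the functions with Fourier support in $[0,\infty)$, and $\Pi$ is the orthogonal projection onto it. Its elements are identified with their holomorphic extensions to $\C_+$. The spaces $H^\sigma_+$ are defined similarly.

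From now on $-\frac12<s\le0$. Let $\|f\|_{H^\sigma_\ka}=\|(|\xi|+\ka)^\sigma\widehat f\,\|$ for $\ka\ge1$, with $H^\sigma=H^\sigma_1$. By \cite[Lemmas~2.1 and~3.1]{KLV},
\begin{equation}\label{prod}
\begin{aligned}
\|fg\|_{H^s_\ka}&\lesssim\ka^{-\frac12-s}\|f\|_{H^s_\ka}\|g\|_{H^{s+1}_\ka},\\
\|\Pi(f\,\Pi g)\|_{H^{-1/2}_\ka}&\lesssim\ka^{-\frac12-s}\|f\|_{H^s_\ka}\|g\|_{H^{1/2}_\ka}.
\end{aligned}
\end{equation}
As $s+1>\frac12$, the space $H^{s+1}$ is an algebra of bounded continuous functions, and it acts boundedly by multiplication on $H^\sigma$ for $|\sigma|\le\frac12$.

The operator $X$ acts on $L^2_+$ by $\widehat{Xh}=i\partial_\xi\widehat h$, with domain $\D(X)=\{h:\widehat h\in H^1(0,\infty)\}$. On this domain we set $I_+h=\sqrt{2\pi}\,\widehat h(0+)$. Then
\begin{equation}\label{green}
Xh=xh+\tfrac1{2\pi i}I_+h\qtq{and}\langle Xg,h\rangle-\langle g,Xh\rangle=\tfrac i{2\pi}\overline{I_+g}\,I_+h.
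\end{equation}
For $z\in\C_+$, the resolvent $R(z)=(X-z)^{-1}$ is given by $R(z)h=\frac{h(x)-h(z)}{x-z}$. It preserves $H^1_+$, and
\begin{equation}\label{cauchy}
I_+R(z)h=2\pi i\,h(z),\qquad\langle g,R(z)h\rangle=\int\frac{\bar gh}{x-z}\,dx=2\pi i\,[\Pi(\bar gh)](z).
\end{equation}
We write $\D=\D(X)\cap H^1_+$ and $\D_0=\{h:\widehat h\in C_c^\infty(0,\infty)\}$. The space $\D_0$ is dense in $H^1_+$ and lies in the domain of $X^*$.

Finally, we localize with the weights $\chi_y(x)=(x-y+i)^{-1}$, $y\in\R$. Multiplication by $\chi_y$ preserves $L^2_+$, and a residue calculation gives
\begin{equation}\label{comm}
\chi_y\Pi F=\Pi(\chi_yF)+\tfrac1{2\pi i}\chi_y\int\chi_yF\,dx\qtq{for}F\in L^2(\R).
\end{equation}

\section{The Lax operator and its unitary flow}\label{S:3}

\subsection{The Lax operator}
Let $\|u\|_{H^s}\le A$. By \eqref{prod}, there is $c_s>0$ so that
\begin{equation}\label{form}
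\tfrac12(L_0+\ka)\le L_u+\ka\le\tfrac32(L_0+\ka)\qtq{whenever}\ka^{-\frac12-s}\|u\|_{H^s_\ka}\le c_s,
\end{equation}
and so that $L_u+\ka:H^{s+1}_+\to H^s_+$ is then an isomorphism. This applies for all $\ka\ge\ka_0=\ka_0(s,A)$. By operator monotonicity,
\begin{equation}\label{equiv}
\|(L_u+\ka_0)^\sigma f\|\approx\|f\|_{H^\sigma}\qtq{for}|\sigma|\le\tfrac12.
\end{equation}
By the resolvent identity, $(L_u-\zeta)^{-1}:H^s_+\to H^{s+1}_+$ is bounded in terms of $A$, $|\zeta|$, and the distance from $\zeta$ to the spectrum. It also depends continuously on $u\in H^s$.

The essential spectrum of $L_u$ is $[0,\infty)$. All eigenvalues are negative and simple, and Wu's identity $|\langle u,f_j\rangle|^2=2\pi|\la_j|$ holds \cite{Wu,BKV25}. We fix the phase of $f_j$ by requiring $\langle u,f_j\rangle>0$. Then $\la_j$ and $f_j\in H^{s+1}_+$ depend continuously on $u\in H^s$, and $\|f_j\|_{H^{s+1}}\lesssim_A1$.

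If $u\in L^2$, then $L_u$ has domain $H^1_+$ and $f_j\in\D$. With $b_j=\sqrt{2\pi/|\la_j|}$, we have
\begin{equation}\label{eig}
I_+f_j=b_j,\qquad\langle u,f_j\rangle=|\la_j|b_j,\qquad(L_u-\la_j)Xf_j=-if_j+\tfrac{ib_j}{2\pi}u_+.
\end{equation}
See \cite[Proposition~3.1]{GG} and \cite[Proposition~3.1, Corollary~3.6]{BKV26}. We also need the following form of the commutation relation between $X$ and $L_u$.

\begin{lemma}
For $u\in L^2(\R)$ and $g,h\in\D$,
\begin{equation}\label{ccr}
\langle L_ug,Xh\rangle-\langle Xg,L_uh\rangle=-i\langle g,h\rangle+\tfrac i{2\pi}\bigl[\overline{I_+g}\,\langle u,h\rangle+\langle g,u\rangle I_+h\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By polarization we may take $g=h$. Integrating by parts in $\xi$ gives $2\Im\langle L_0h,Xh\rangle=-\|h\|^2$. As $u$ is real, \eqref{green} gives $2\Im\langle uh,Xh\rangle=-\frac1\pi\Re[\overline{I_+h}\langle u,h\rangle]$. Subtracting these proves the claim.
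\end{proof}

\subsection{The unitary flow}
By \cite{KLV}, solutions with $\|u_0\|_{H^s}\le A$ satisfy $\sup_t\|u(t)\|_{H^s}\lesssim_A1$. We take $\ka_0$ large enough that \eqref{equiv} holds at all times. The next result collects Proposition~3.9, Lemma~4.1, and Proposition~4.3 of \cite{BKV26}.

\begin{theorem}[\cite{BKV26}]\label{T:U}
Let $u_0\in L^2(\R)$ and $L=L_{u_0}$. For $z\in\C_+$, the operator $X-2tL-z$ has an inverse of norm at most $1/\Im z$, and $\D$ is a core for it. There is a strongly continuous family of unitary operators $U(t)$ on $L^2_+$, uniformly bounded on $H^1_+$, such that
\begin{gather*}
u_+(t)=U(t)u_+(0),\qquad L_{u(t)}U(t)=U(t)L,\qquad XU(t)=U(t)(X-2tL),\\
[U(t)f](z)=\tfrac1{2\pi i}I_+(X-2tL-z)^{-1}f.
\end{gather*}
\end{theorem}

Comparing the last two identities with \eqref{cauchy} shows that $I_+U(t)h=I_+h$ for $h\in\D$. For fixed $\ka$, we abbreviate $[f]_t(x)=[U(t)f](x+2\ka t)$. Then \eqref{green} yields
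\begin{equation}\label{gal}
2t\,[(L+\ka)h]_t=[Xh]_t-x[h]_t+\tfrac i{2\pi}I_+h\qtq{for all}h\in\D.
\end{equation}

\section{Local smoothing along rays}\label{S:4}

\begin{prop}\label{P:pencil}
Let $u_0\in L^2(\R)$ and $L=L_{u_0}$. Let $Y$ and $K$ be Hermitian $N\times N$ matrices, and suppose that the eigenvalues $\ka_j$ of $K$ exceed $|\inf\sigma(L)|$. Let $y_j(t)$ be the eigenvalues of $Y+2tK$. Then, for $f\in L^2_+$ and almost every $x$,
\begin{equation}\label{pencil}
\sum_{j=1}^N\int_\R\bigl|[U(t)f](x+y_j(t))\bigr|^2\,dt=\frac12\sum_{j=1}^N\langle f,(L+\ka_j)^{-1}f\rangle.
\end{equation}
If $N=1$, then also $\int_\R[U(t)f](x+y_1(t))^2\,dt=0$ for almost every $x$.
\end{prop}

\begin{proof}
Fix $z=x+i\eta\in\C_+$. On $L^2_+\otimes\C^N$, define
\[
\mathcal A=X\otimes1-1\otimes Y-z,\qquad\cL=L\otimes1+1\otimes K,\qquad\cR(t)=(\mathcal A-2t\cL)^{-1}
\]
for real $t$. Define $\cL_n$ and $\cR_n(t)$ by replacing $L$ with $\min(L,n)$. As $\cL_n$ is bounded and positive, $\cR_n(t)$ is holomorphic on $\Im t\ge0$, with norm at most $1/\eta$. For real $t$, we have $\cR_n(t)\to\cR(t)$ strongly, because $\cL_n\to\cL$ on the core $\D\otimes\C^N$.

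For $g\in\D_0\otimes\C^N$,
\begin{equation}\label{two}
2t\,\cR_n(t)\cL_ng=\cR_n(t)\mathcal Ag-g\qtq{and}2\bar t\,\cR_n(t)^*\cL_ng=\cR_n(t)^*\mathcal A^*g-g.
\end{equation}
Hence the bounded holomorphic function $h_n(t)=\langle\cL_ng,\cR_n(t)\cL_ng\rangle$ satisfies
\[
h_n(t)=-\tfrac1{2t}\langle g,\cL_ng\rangle+O(|t|^{-2}),
\]
uniformly in $n$ and in $\Im t\ge0$. Integrating over large half-circles gives $\int_\R\Im h_n\,dt=\frac\pi2\langle g,\cL_ng\rangle$. By dominated convergence,
\begin{equation}\label{mass}
\int_\R\Im\langle F,\cR(t)F\rangle\,dt=\tfrac\pi2\langle F,\cL^{-1}F\rangle
\end{equation}
for $F=\cL g$. Such vectors are dense, and for each $t$ the integrand is a bounded nonnegative quadratic form. Fatou's lemma therefore gives the inequality $\le$ in \eqref{mass} for every $F$. The triangle inequality then extends the equality to every $F$.

We now sum \eqref{mass} over $F=f\otimes e_j$, where $e_j$ is an orthonormal eigenbasis of $K$. The sum of the integrands is a trace over $\C^N$, so it may be computed in an eigenbasis of $Y+2tK$. By Theorem~\ref{T:U} and \eqref{cauchy}, it equals
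\[
\sum_j\Im\bigl\langle U(t)f,R(z+y_j(t))U(t)f\bigr\rangle=\sum_j\int\frac{\eta\,|[U(t)f](x'+y_j(t))|^2}{(x'-x)^2+\eta^2}\,dx'.
\]
Thus the Poisson integral of the left side of \eqref{pencil} is constant on $\C_+$ and equal to the right side. This proves \eqref{pencil}.

Now let $N=1$. By \eqref{green},
\[
|I_+\cR_n(t)F|^2\le4\pi\Im\langle F,\cR_n(t)F\rangle\le\tfrac{4\pi}\eta\|F\|^2 .
\]
As $I_+g=0$, \eqref{two} shows that $\Psi_n(t)=\frac1{2\pi i}I_+\cR_n(t)\cL_ng$ is $O(\langle t\rangle^{-1})$, uniformly in $n$ and in $\Im t\ge0$. Hence $\int_\R\Psi_n^2\,dt=0$. For real $t$, the bound above and the core property give $\Psi_n(t)\to[U(t)\cL g](z+y_1(t))$. Consequently,
\[
\int_\R[U(t)f](z+y_1(t))^2\,dt=0
\]
for $f=\cL g$, and by \eqref{pencil} and density for all $f$. This integral is the Poisson integral of the corresponding function on the real line, which must therefore vanish almost everywhere.
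\end{proof}

Interpolation turns this identity into a gain of half a derivative.

\begin{prop}\label{P:smooth}
Let $u_0\in L^2(\R)$ with $\|u_0\|_{H^s}\le A$, and suppose that $L_{u_0}+\ka\ge\gamma>0$. Then, for $-\frac12\le\sigma\le0$, $y\in\R$, and $f\in L^2_+$,
\[
\int_\R\|\chi_{y+2\ka t}U(t)f\|^2_{H^{\sigma+1/2}}\,dt\lesssim_{A,\gamma}\|f\|^2_{H^\sigma}.
\]
\end{prop}

\begin{proof}
Write $\chi=\chi_{y+2\ka t}$, $S_t=L_{u(t)}+\ka_0$, and $\mathcal Tf(t)=U(t)^*\chi U(t)f$. By \eqref{pencil},
\[
\|\mathcal Tf\|_{L^2_{t,x}}\lesssim\|S_0^{-1/2}f\|.
\]
For $\psi\in H^1_+$, the identity \eqref{comm} gives
\[
S_t(\chi\psi)=\chi S_t\psi+i\chi^2\psi+\tfrac1{2\pi i}\chi\int u(t)\chi\psi\,dx.
\]
By \eqref{equiv}, the integral is bounded by a multiple of $\|\chi\psi\|_{H^{1/2}}\lesssim\|\chi\psi\|^{1/2}\|S_t(\chi\psi)\|^{1/2}$. It follows that $\|S_t(\chi\psi)\|\lesssim\|\chi S_t\psi\|+\|\chi\psi\|$. Taking $\psi=U(t)f$, we get
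\[
\|S_0\mathcal Tf\|_{L^2_{t,x}}\lesssim\|\mathcal TS_0f\|_{L^2_{t,x}}+\|\mathcal Tf\|_{L^2_{t,x}}\lesssim\|S_0^{1/2}f\|.
\]
Interpolation yields $\|S_0^{\sigma+1/2}\mathcal Tf\|_{L^2_{t,x}}\lesssim\|S_0^\sigma f\|$, and \eqref{equiv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ray}]
For $u_0\in L^2$, we write $u^2=2|u_+|^2+2\Re u_+^2$ and apply Proposition~\ref{P:pencil} with $N=1$, $Y=0$, and $K=\ka$.

In general, choose $u_{0,n}\in L^2$ converging to $u_0$ in $H^s$, and let $L_n=L_{u_{0,n}}$. Then $\beta(\ka;u_{0,n})\to\beta(\ka;u_0)$. It suffices to show that $u_n\to u$ in $L^2(\Sigma)$, where $\Sigma=\{(t,x):x-2\ka t\in I\}$ and $I$ is any bounded interval.

By Proposition~\ref{P:smooth}, $u_n(t,\cdot+2\ka t)$ is bounded in $L^2_tH^{s+1/2}(I)$. It converges in $C_tH^s$ on bounded time intervals. As $s+\frac12>0$, it converges in $L^2(\Sigma\cap\{|t|\le T\})$ for every $T$.

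It remains to control large times. The functions $(L_n+\ka)^{-1}\Pi u_{0,n}$ converge in $H^{1/2}$. Given $\varepsilon>0$, there is therefore $g\in\D_0$ so that
\[
\Pi u_{0,n}=(L_n+\ka)g+\rho_n\qtq{with}\|\rho_n\|_{H^{-1/2}}\le\varepsilon
\]
for all large $n$. We apply \eqref{gal} to the first term and \eqref{pencil} to the second. This gives $\|u_n\|_{L^2(\Sigma\cap\{|t|>T\})}\lesssim C(g,I)T^{-1/2}+\varepsilon$, as required.
\end{proof}

\section{Removing solitons}\label{S:5}

Throughout this section, $u\in L^2(\R)$ and $L=L_u$ has at least $N$ eigenvalues. Let $P$ be the orthogonal projection onto $\K=\{f_1,\dots,f_N\}^\perp$. Let $X_\K$ be the operator $PX$ with domain $\K\cap\D(X)$. This domain is dense in $\K$, because $P$ preserves $\D(X)$. We also define the matrices
\[
\cX_{jk}=\langle f_j,Xf_k\rangle\qtq{and}\Gamma_{jk}(z)=\langle f_j,R(z)f_k\rangle=2\pi i\,[\Pi(\bar f_jf_k)](z).
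\]
By \eqref{cauchy}, $\Im\Gamma(z)$ is positive definite, so $\Gamma(z)$ is invertible for $z\in\C_+$.

\subsection{The compressed operators}

\begin{prop}\label{P:W}
There exist a real $v\in L^2(\R)$ and a unitary map $W:\K\to L^2_+$ such that
\[
WX_\K W^*=X,\quad I_+W=I_+\ \text{on }\K\cap\D(X),\quad WLW^*=L_v,\quad WPu_+=v_+.
\]
If $u(t)$ solves \eqref{BO}, then so does the corresponding $v(t)$.
\end{prop}

\begin{proof}
\emph{Step 1: Definition of $W$.} Given $f\in\K$ and $z=x+i\eta\in\C_+$, the invertibility of $\Gamma(z)$ provides $\phi\in\K^\perp$ with $h=R(z)(f+\phi)\in\K$. Then $(X_\K-z)h=f$. By \eqref{green},
\[
\Im\langle f,h\rangle=\tfrac1{4\pi}|I_+h|^2+\eta\|h\|^2.
\]
Thus $R_\K(z)=(X_\K-z)^{-1}$ exists and has norm at most $1/\eta$. It maps $\K\cap H^1_+$ into $\D$. We define
\[
(Wf)(z)=\tfrac1{2\pi i}I_+R_\K(z)f.
\]
The function $\langle f,R_\K(z)f\rangle$ has nonnegative imaginary part, and $-i\eta\langle f,R_\K(i\eta)f\rangle\to\|f\|^2$ as $\eta\to\infty$. Its Herglotz measure therefore has mass $\|f\|^2$, and so
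\begin{equation}\label{energy}
\|f\|^2=\int|Wf(x+i\eta)|^2\,dx+\frac\eta\pi\int\|R_\K(x+i\eta)f\|^2\,dx.
\end{equation}
In particular, $W$ is a contraction from $\K$ into $L^2_+$. The resolvent identity gives $WR_\K(z)=R(z)W$. Together with \eqref{cauchy}, this gives $I_+W=I_+$.

\emph{Step 2: $W$ is isometric.} Let $f\in\K\cap H^1_+$ and $h=R_\K(z)f$. As $Lh\in\K$, we have $\langle Lh,Xh\rangle=z\langle Lh,h\rangle+\langle h,Lf\rangle$. Then \eqref{ccr} yields
\[
\|h\|^2+2\eta\langle h,Lh\rangle\le2\|h\|\,\|Lf\|+\tfrac1\pi|I_+h|\,\|u\|\,\|h\|.
\]
As $L$ is bounded below, $\|R_\K(z)f\|\lesssim\|Lf\|+|Wf(z)|$ for all small $\eta$. Now set $f'=R_\K(i)f$, so that $R_\K(z)f'=(z-i)^{-1}[R_\K(z)f-f']$. It follows that $\int\|R_\K(x+i\eta)f'\|^2dx$ stays bounded as $\eta\to0$. By \eqref{energy}, $\|Wf'\|=\|f'\|$. The vectors $f'$ are dense in $\K$.

\emph{Step 3: $W$ is onto.} Let $\Im p<0$. The functions $(\phi+a)/(x-p)$, with $\phi\in\K^\perp$ and $a\in\C$, form an $(N+1)$-dimensional subspace of $\D$, which $X-p$ maps into $\K^\perp$. This subspace contains some nonzero $h_p\in\K$, and then $X_\K h_p=ph_p$. By the definition of $W$, the nonzero function $Wh_p$ is a multiple of $k_p=(x-p)^{-1}$. We normalize $h_p$ so that $Wh_p=k_p$. The $k_p$ span a dense subspace of $H^1_+$. Hence $W$ is unitary and $WX_\K W^*=X$.

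\emph{Step 4: The Lax operator.} Define $v=2\Re WPu_+$. Apply \eqref{ccr} to $L$ with the pair $h_p,h_q$, and to $L_v$ with the pair $k_p,k_q$. The right sides agree, by Steps~1--3. The left sides are
\[
(q-\bar p)\langle Lh_p,h_q\rangle\qtq{and}(q-\bar p)\langle L_vk_p,k_q\rangle.
\]
Thus $WLW^*k_p=L_vk_p$. As the $k_p$ span a core for $L_v$, these selfadjoint operators coincide.

\emph{Step 5: The dynamics.} We use a subscript $t$ for objects built from $u(t)$, and write $U_v(t)$ for the unitary flow of the solution with data $v(0)$. The operator $U(t)$ maps $\K_0$ onto $\K_t$. Given $h\in\K_0\cap\D$, let $f=(X_{\K_0}-2tL_{u(0)}-z)h$. By Theorem~\ref{T:U}, $U(t)f=(X_{\K_t}-z)U(t)h$. Also, $W_0f=(X-2tL_{v(0)}-z)W_0h$. Therefore
\[
[W_tU(t)f](z)=\tfrac1{2\pi i}I_+h=[U_v(t)W_0f](z).
\]
For each $z$, these $f$ are dense in $\K_0$, because $W_0(\K_0\cap\D)=\D$ is a core. Hence $W_tU(t)=U_v(t)W_0$ on $\K_0$. Applying this to $P_0u_+(0)$ gives $v_+(t)=U_v(t)v_+(0)$.
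\end{proof}

\subsection{Reconstructing the potential}
Let $Q$ be the $N$-soliton profile with parameters $\la_j$ and $c_j=\Re\cX_{jj}$. Define
\[
m_k=(L_v-\la_k)^{-1}v_+,\qquad T_jf=f+\Pi(\bar m_jf),\qquad E_{jk}=\tfrac{i}{2\pi}b_jb_k\,T_jm_k,
\]
and $\Gamma^0(z)=(\cX-z)^{-1}$.

\begin{lemma}\label{L:formula}
With $Y$ and $K$ as in Definition~\ref{D:multi}, we have $K^{-1/2}\cX K^{1/2}=Y-\frac i2K^{-1}$. On $\C_+$, we have $\Gamma^{-1}=\cX-z-E$ and
\begin{equation}\label{S1}
F=WPF+\sum_kb_k(1+m_k)\,\Pi(\bar f_kF)\qtq{for all}F\in L^2_+.
\end{equation}
Moreover, the error $e=u-Q-v$ is given by
\begin{equation}\label{error}
e_+=\frac1{2\pi i}\sum_{j,k}b_jb_k\Bigl\{|\la_j|(\Gamma E\Gamma^0)_{kj}+|\la_j|\Gamma_{kj}m_k-(1+m_k)\Gamma_{kj}\,T_jv_+\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eig} and \eqref{green},
\begin{equation}\label{Xjk}
(\la_j-\la_k)\cX_{jk}=-i\delta_{jk}+\tfrac i{2\pi}|\la_j|b_jb_k\qtq{and}\Im\cX_{jj}=-\tfrac1{2|\la_j|}.
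\end{equation}
This gives the first claim, and hence $Q_+=-i\tr\Gamma^0$; compare \cite{Sun}. Multiply the first identity in \eqref{Xjk} by $\Gamma^0_{kj}$ and sum over $j,k$. The left side vanishes because $\Gamma^0$ commutes with $\cX$. Thus
\begin{equation}\label{Qplus}
Q_+=\frac1{2\pi i}\sum_{j,k}b_jb_k|\la_j|\Gamma^0_{kj}.
\end{equation}

Let $\mu_k=W^*m_k=(L-\la_k)^{-1}Pu_+$. Using \eqref{eig} and \eqref{green} again,
\begin{equation}\label{blocks}
PXf_k=\tfrac{ib_k}{2\pi}\mu_k,\qquad\langle f_j,Xh\rangle=-\tfrac{ib_j}{2\pi}\bigl[\langle\mu_j,h\rangle+I_+h\bigr]\quad\text{for }h\in\K\cap\D(X).
\end{equation}
Write $R(z)F=h+\sum_k\alpha_kf_k$ with $h\in\K$. By \eqref{cauchy}, $\alpha_k=2\pi i[\Pi(\bar f_kF)](z)$. We apply $X-z$ and project onto $\K$ to obtain
\[
Wh=R(z)\Bigl[WPF+\tfrac1{2\pi i}\sum_kb_k\alpha_km_k\Bigr].
\]
Inserting this into $2\pi iF(z)=I_+h+\sum_kb_k\alpha_k$ proves \eqref{S1}. Projecting onto $f_j$ instead, and using \eqref{blocks} and \eqref{cauchy}, we find
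\[
\bigl[(\cX-z-E(z))\alpha\bigr]_j=\langle f_j,F\rangle-b_j[T_jWPF](z).
\]
The choice $F=f_k$ shows that $\Gamma^{-1}=\cX-z-E$, and so $\Gamma-\Gamma^0=\Gamma E\Gamma^0$. The choice $F=u_+$, together with \eqref{S1}, gives
\[
u_+=v_++\frac1{2\pi i}\sum_{j,k}b_jb_k(1+m_k)\Gamma_{kj}\bigl(|\la_j|-T_jv_+\bigr).
\]
Subtracting \eqref{Qplus} yields \eqref{error}.
\end{proof}

Although $u$ belongs to $L^2$, the constants in the next proposition involve only its $H^s$ norm.

\begin{prop}\label{P:static}
Suppose that $\|u\|_{H^s}\le A$ and $\la_{N+1}-\la_N\ge\gamma$. Let $y_j$ be the eigenvalues of $Y$, and let $\Phi=\{v_+,m_1,\dots,m_N\}$. Then $N+\|v\|_{H^s}+\max_k\|m_k\|_{H^{s+1}}\lesssim1$, and for $-\frac12\le\sigma\le s$ and $y\in\R$,
\begin{gather}
\|e\|\lesssim\sum_{\phi\in\Phi}\sum_{j}\|\chi_{y_j}\phi\|,\qquad\|\chi_ye_+\|_{H^{\sigma+1/2}}\lesssim\sum_{\phi\in\Phi}\|\chi_y\phi\|_{H^{\sigma+1/2}},\label{st1}\\
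\|u-Q\|_{H^\sigma}\lesssim\|v\|_{H^\sigma}\lesssim\|u-Q'\|_{H^\sigma}.\label{st2}
\end{gather}
Here $Q'$ is any $N$-soliton profile whose spectral parameters satisfy $|\la_j'-\la_j|\le\gamma/2$. The implicit constants depend only on $s$, $A$, and $\gamma$.
\end{prop}

\begin{proof}
By Wu's identity, $2\pi N\gamma/\ka_0\le\beta(\ka_0;u)\lesssim1$. This bounds $N$.

To bound $v$, choose $\ka_1\ge\ka_0$ with $2A\ka_1^{-1/2-s}\le c_s$. Suppose that $\ka\ge\ka_1$ satisfies $\ka^{-1/2-s}\|v\|_{H^s_\ka}\le c_s$. By \eqref{form}, operator monotonicity, and Proposition~\ref{P:W},
\[
\|v_+\|^2_{H^s_\ka}\le\tfrac32\langle v_+,(L_v+\ka)^{2s}v_+\rangle\le\tfrac32\langle u_+,(L_u+\ka)^{2s}u_+\rangle\le3\|u_+\|^2_{H^s_\ka}.
\]
So the assumed inequality is in fact strict. It holds for large $\ka$, and hence by continuity for all $\ka\ge\ka_1$. Thus $\|v\|_{H^s}\lesssim1$. As $L_v-\la_k\ge\gamma$, it follows that $\|m_k\|_{H^{s+1}}\lesssim1$ and $\|m_k\|_{H^\sigma}\lesssim\|v\|_{H^\sigma}$. By the algebra property, $\Gamma$ and $E$ are also bounded in $H^{s+1}$.

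For real $x$, the matrix $B=(Y-\frac i2K^{-1}-x)^{-1}$ has norm at most $2|\la_1|$, and $(Y-x)B=1+\frac i2K^{-1}B$. As $\Gamma^0=K^{1/2}BK^{-1/2}$ and $\Gamma=(1+\Gamma E)\Gamma^0$, we obtain
\[
|\Gamma^0(x)|+|\Gamma(x)|\lesssim\sum_j|\chi_{y_j}(x)|.
\]
Since $\partial_x\Gamma^0=(\Gamma^0)^2$, we also have $\|\Gamma^0\|_{H^1}\lesssim1$.

Each term in \eqref{error} is therefore one of $m_k$, $T_jm_k$, or $T_jv_+$, multiplied by a coefficient that is bounded in $H^{s+1}$ and is pointwise $O(\sum_j|\chi_{y_j}|)$. By \eqref{comm},
\[
\chi_yT_jf=T_j(\chi_yf)+\tfrac1{2\pi i}\chi_y\langle m_j,\chi_yf\rangle.
\]
As $T_j$ is bounded on $H^\theta$ for $|\theta|\le\frac12$, we deduce \eqref{st1} and $\|e\|_{H^\sigma}\lesssim\|v\|_{H^\sigma}$. The latter gives the first inequality in \eqref{st2}.

For the second inequality, note that $\|v_+\|_{H^\sigma}\approx\|Pu_+\|_{H^\sigma}$ by \eqref{equiv} and Proposition~\ref{P:W}. Let $w=u-Q'$. By \cite{Sun}, the eigenvalues of $L_{Q'}$ are exactly the $\la_j'$, and $Q'_+$ lies in the span of their eigenfunctions $f_j'$. Wu's identity then gives $Q_+'=\sum_j\sqrt{2\pi|\la_j'|}\,f_j'$. In particular, $\|Q'\|\lesssim1$ and so $\|f_j'\|_{H^1}\lesssim1$. Now $(L-\la_j')f_j'=-\Pi(wf_j')$, and $L-\la_j'\ge\gamma/2$ on $\K$. Hence $\|Pf_j'\|_{H^\sigma}\lesssim\|w\|_{H^\sigma}$. As $Pu_+=Pw_++PQ_+'$, the proof is complete.
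\end{proof}

\section{Asymptotic profiles for localized data}\label{S:6}

\begin{proof}[Proof of Theorem~\ref{T:rates}]
Write $L=L_{u_0}$, $\psi=\Pi u_0$, $b=I_+f=\sqrt{2\pi/\ka}$, $p=c-\frac i{2\ka}$, and $\mu=G\psi$. Let $g^\perp=g-\langle f,g\rangle f$. As in \eqref{blocks},
\[
Xf=pf+\tfrac{ib}{2\pi}\mu\qtq{and}\langle f,Xh\rangle=-\tfrac{ib}{2\pi}\bigl[\langle\mu,h\rangle+I_+h\bigr]\quad\text{for }h\in\D\cap f^\perp.
\]
Taking $h=f$ in \eqref{gal} gives $[f]_t=\frac{ib}{2\pi(x-p)}(1+[\mu]_t)$. As $\psi=\ka bf+\psi^\perp$,
\begin{equation}\label{rep}
u_+(t,x+2\ka t)-\frac i{x-p}=[\psi^\perp]_t+\frac i{x-p}[G\psi]_t.
\end{equation}
Note that $2\Re\frac i{x-p}=Q_{\la,c}(x)$.

By \cite[Proposition~3.5]{BKV26}, $\|X(L-\zeta)^{-1}g\|_{H^1}\lesssim\|g\|+\|Xg\|$, locally uniformly for $\zeta\notin\sigma(L)$. The same bound holds for $G=\frac1{2\pi i}\oint(\zeta-\la)^{-1}(L-\zeta)^{-1}d\zeta$, where the contour is a small circle around $\la$. Applying \eqref{gal} with $h=Gg$ and with $h=G^2g$, we get
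\begin{equation}\label{decay}
\|[g^\perp]_t\|_{L^\infty(I)}+\|[Gg]_t\|_{L^\infty(I)}\lesssim_I|t|^{-1}\bigl(\|g\|+\|Xg\|\bigr).
\end{equation}
In $L^2$, the same two functions are $O(\|g\|)$.

To prove (i), we split $u_0$ into its restrictions to $|x|\le|t|$ and $|x|>|t|$, and use $X\Pi w=\Pi(xw)$. The $L^2(I)$ norm of \eqref{rep} is then bounded by a multiple of
\[
\bigl\|\min(1,\langle x\rangle/|t|)\,u_0\bigr\|=o(|t|^{-\alpha}).
\]

We turn to (ii). By \eqref{decay}, density, and the uniform boundedness of $U(t)$ on $H^1_+$, we have $[g]_t\to\frac{ib}{2\pi(x-p)}\langle f,g\rangle$ locally uniformly for every $g\in H^1_+$. For $h=\mu$ and $h=G\mu$, both $h$ and $Xh$ lie in $H^1_+$, and $h\perp f$. So \eqref{gal} gives
\begin{equation}\label{lim}
2t\,[(L+\ka)h]_t\longrightarrow\frac{iI_+h}{2\pi}+\frac{\langle\mu,h\rangle+I_+h}{2\pi\ka(x-p)}.
\end{equation}
Evaluating the Fourier transform at zero shows that $I_+(L+\ka)h=\ka I_+h-\langle u_0,h\rangle$. Hence $q=I_+\mu$ is real, with
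\[
\ka q=\int u_0\,dx-2\pi+\theta_1\qtq{and}\ka I_+G\mu=q+\theta_2.
\]
Also, $\langle\mu,\mu\rangle=\theta_2$ and $\langle\mu,G\mu\rangle=\theta_3$. When we insert \eqref{lim} into \eqref{rep}, the simple poles cancel, and
\[
2t\Bigl[u_+(t,x+2\ka t)-\frac i{x-p}\Bigr]\longrightarrow\frac{iq}{2\pi}+\frac{q+\theta_2+\ka\theta_3}{2\pi\ka^2}\cdot\frac i{(x-p)^2}.
\]
Taking real parts proves (ii).
\end{proof}

\begin{Rk}
Apply (ii) both to $u$ and to the multisoliton $Q$ of Theorem~\ref{T:dec}, with $\ka=|\la_j|$ and $j\le N$. The two values of $4\pi\ka^3a$ differ by
\[
\int u_0\,dx-2\pi N+\sum_{k=1}^3\ka^{k-1}\langle P\psi,(L+\ka)^{-k}P\psi\rangle.
\]
This is positive whenever $\int u_0\ge2\pi N$ and $u\ne Q$. For such data, $u-Q$ is of order exactly $1/t$ on these windows, however well localized the perturbation is.
\end{Rk}

\section{Asymptotic stability}\label{S:7}

\begin{proof}[Proof of Theorem~\ref{T:dec}]
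Suppose first that $u_0\in L^2$, and let $v$ be the solution from Proposition~\ref{P:W}. As $L_v$ is unitarily equivalent to $L_{u_0}|_\K$, we have $\inf\sigma(L_v)=\la_{N+1}$, and \eqref{deficit} follows from Wu's identity. The estimate \eqref{dec3} is \eqref{st2} with $Q'=Q(0)$.

By Theorem~\ref{T:U}, $f_j(t)=U(t)f_j(0)$ and $\cX(t)=\cX(0)+2tK$. So the profile that Section~\ref{S:5} associates with $u(t)$ is $Q(t)$, and $Y(t)=Y(0)+2tK$. Moreover, every $\phi\in\Phi$ evolves by $\phi(t)=U_v(t)\phi(0)$. The hypotheses of Proposition~\ref{P:static} hold uniformly in time. The first bound in \eqref{st1}, followed by \eqref{pencil} for the solution $v$, gives
\[
\|e\|^2_{L^2(\R^2)}\lesssim\sum_{\phi\in\Phi}\sum_{k=1}^N\bigl\langle\phi(0),(L_{v(0)}+|\la_k|)^{-1}\phi(0)\bigr\rangle\lesssim\|v(0)\|^2_{H^{-1/2}}.
\]
This is \eqref{dec1}. As $u-Q=2\Re(v_++e_+)$, the second bound in \eqref{st1} and Proposition~\ref{P:smooth} give \eqref{dec2}.

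Now let $u_0\in H^s$, and choose $u_{0,n}\in L^2$ converging to $u_0$ in $H^s$. For large $n$, the hypotheses hold for $u_{0,n}$ with $2A$ and $\gamma/2$. We claim that $v_n(0)$ converges in $H^s$ and that the centers $c_{j,n}$ converge. (The convergence of the centers is also proved in \cite{PT}.)

We know that $\la_{j,n}\to\la_j$ and that $f_{j,n}\to f_j$ in $H^{s+1}$. Hence $\Gamma_n(z)$ converges to an invertible matrix for each $z\in\C_+$. With $F=f_{j,n}$, the identity \eqref{S1} reads
\[
2\pi if_{j,n}=\sum_kb_{k,n}(1+m_{k,n})(\Gamma_n)_{kj}.
\]
So $m_{k,n}$ converges pointwise on $\C_+$. Being bounded in $H^{s+1}$, it converges weakly there. It follows that $m_{k,n}g$ converges in $H^s$ for each $g\in H^s$. Indeed, for $g\in C_c^\infty$ this is Rellich's theorem, and the general case follows from \eqref{prod}. Taking $F=\Pi u_{0,n}$ in \eqref{S1} now shows that $v_n(0)$ converges in $H^s$. We call its limit $v(0)$.

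Consequently, $m_{k,n}$ converges strongly in $H^{s+1}$, and so $\cX_n=z+E_n(z)+\Gamma_n(z)^{-1}$ converges. By \eqref{blocks}, $Xf_{j,n}$ then converges in $L^2$. As $X$ is closed, $f_j\in\D(X)$ and $c_{j,n}\to c_j=\Re\langle f_j,Xf_j\rangle$. This proves the claim.

By well-posedness, $u_n\to u$, $v_n\to v$, and $Q_n\to Q$ in $H^s$, locally uniformly in time. The statements about $\sigma(L_v)$ and $\beta$, as well as \eqref{dec3}, pass to the limit by continuity. The bounds \eqref{dec1} and \eqref{dec2} pass to the limit by weak lower semicontinuity. From \eqref{st2} we also obtain
\begin{equation}\label{ref}
\|v(0)\|_{H^\sigma}\lesssim\|u_0-Q'\|_{H^\sigma}\qquad(-\tfrac12\le\sigma\le s)
\end{equation}
for every $N$-soliton profile $Q'$ with $|\la_j'-\la_j|<\gamma/4$.
\end{proof}

Theorem~\ref{T:ray} applied to $v$, combined with \eqref{dec1}, now proves \eqref{exact}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
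Let $Q'=Q_{\Lambda,\vec c}$ and $w=u_0-Q'$. The $L^2$ norm of $Q'$ depends only on $\Lambda$, so all constants below are independent of $\vec c$. By \eqref{prod} and \eqref{form},
\[
|\langle f,wf\rangle|\lesssim\|w\|_{H^s}\langle f,(L_{Q'}+\ka_0)f\rangle.
\]
The eigenvalues of $L_{Q'}$ are exactly $\la_1,\dots,\la_N$. By the min-max principle, those of $L_{u_0}$ satisfy
\[
\max_{j\le N}|\tilde\la_j-\la_j|+|\tilde\la_{N+1}|\lesssim\|w\|_{H^s}.
\]
For small $\delta$, Theorem~\ref{T:dec} therefore applies with $\gamma=\frac12\min(|\la_N|,\ka_-)$ and every $\ka\ge\ka_-$, and \eqref{ref} holds for this $Q'$. Combining \eqref{ref} with \eqref{dec2} proves \eqref{main1}. Combining it with \eqref{dec3} proves the bound on $\|r(0)\|_{H^{-1/2}}$.

Finally, \eqref{equiv} and \eqref{dec3} give
\[
\beta(\ka;v)\approx\|v(0)\|^2_{H^{-1/2}}\approx\|r(0)\|^2_{H^{-1/2}}\qtq{for}\ka\in[\ka_-,\ka_+].
\]
If $|I|\ge\ell_0$ with $\ell_0$ large, then the error term in \eqref{exact} is at most half of the main term. This proves \eqref{main2}.
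\end{proof}

We close by showing that the range of $s$ cannot be extended downward. The mechanism is that a weak but narrow bump creates an eigenvalue; compare \cite{PS}, and \cite{GKT} on the circle.

\begin{prop}[Failure at $s=-\frac12$]\label{P:endpoint}
Let $Q'=Q_{\Lambda,\vec c}$ and $\ka>|\la_1|$. Every $H^{-1/2}$ neighborhood of $Q'$ contains some $u_0\in H^\infty(\R)$ with the following property. For every multisoliton solution $Q$ that does not have $-\ka$ as a spectral parameter, and every interval $I$,
\[
\int_\R\int_I(u-Q)(t,x+2\ka t)^2\,dx\,dt=\infty.
\]
\end{prop}

\begin{proof}
Let $\ell=\log(1+n/\ka)$ and $w_n=\frac3\ell\cdot\frac{2n}{1+n^2x^2}$. Then $\widehat w_n=\frac3\ell\sqrt{2\pi}\,e^{-|\xi|/n}$, so $\|w_n\|^2_{H^{-1/2}}\lesssim_\ka1/\ell\to0$ as $n\to\infty$. For $\widehat f=(\xi+\ka)^{-1}\mathbf 1_{[0,n]}$, we have
\[
\langle f,(L_0+\ka)f\rangle=\ell\qtq{and}\langle f,w_nf\rangle\ge\tfrac3e\ell>\ell.
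\]
The profile $Q'$ is positive, since the matrix in Definition~\ref{D:multi} has its eigenvalues in the lower half-plane. Hence $L_{Q'+w_n}$ has spectrum below $-\ka$. By continuity, there is $\theta\in(0,1)$ for which the lowest eigenvalue of $L_{Q'+\theta w_n}$ equals $-\ka$. Take $u_0=Q'+\theta w_n$. By \cite[Theorem~1.5]{BKV26}, $u(t,\cdot+2\ka t)$ converges in $L^2_{\rm loc}$ to a soliton profile, while $Q(t,\cdot+2\ka t)$ converges to zero.
\end{proof}

\end{document}
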